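\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\Cor}{\mathscr{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
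\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Algebraic twists over number fields: a short proof]{Algebraic twists of GL(2) automorphic forms over number fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadarajan has bounded the correlation between a $\GL_2$ cusp form over a number field and a trace function modulo a prime $\mf p$ whose Fourier--M\"obius group is upper triangular. The saving is $1/8$ when the level is prime to $\mf p$, and $1/12$ when $\mf p$ may divide the level once. We give a short proof of both theorems, including the polynomial dependence on the archimedean conductor in the second. The amplified sum is the integral of a cusp form against a compactly supported function. The Cauchy--Schwarz inequality bounds it by finitely many correlation sums, indexed by rational matrices, which we count. No trace formula, spectral decomposition, Kloosterman sum, delta symbol or Voronoi formula is used.
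\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic or Maass cusp form, with Fourier coefficients $\rho_f(n)$ scaled to be of size one on average. Given a function $K$ modulo a prime $p$ and a weight $V\in C_c^\infty(\Rr_{>0})$, one asks for cancellation in
$$S_V(f,K;p)=\sum_{n\geq 1}\rho_f(n)K(n)V(n/p).$$
Without cancellation the sum is $O(\|K\|_\infty\, p)$. Fouvry, Kowalski and Michel \cite{FKM15} saved a power of $p$ for functions coming from $\ell$-adic sheaves.

\begin{thm*}[FKM]
There is an absolute constant $s$ such that, for a Hecke eigenform $f$, an isotypic trace function $K$ and any $\delta<1/8$, one has $S_V(f,K;p)\ll_{f,V,\delta}\cond(K)^s p^{1-\delta}$.
\end{thm*}

Nadarajan \cite{Nad24} treated the same question over a number field $F$, in the following setting. Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $F$ with trivial central character. Let $\phi\in\pi$ have level $\mf N$, that is, be $K_0(\mf N)$-invariant, with Whittaker function $W_{\phi,\infty}W_{\phi,f}$. Let $\mf p$ be a prime of $F$ with uniformizer $\varpi$, residue field $k$ and norm $q$. As in \cite{Nad24}, we leave aside the finitely many $\mf p$ dividing the different. For $K:k\to\Cc$ and $V\in C_c^\infty(F_\infty)$ put
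$$S=\sum_{m\in F^\times}K(m_{\mf p})\,W_{\phi,f}\begin{pmatrix}m\varpi&0\\0&1\end{pmatrix}V(m_\infty).$$
Here $m_{\mf p}\in k$ is the residue of $m\varpi$, which is integral at $\mf p$ whenever the Whittaker function is non-zero.

\subsection{The trivial bound and the main theorems}
For fixed $\phi$, taking absolute values and using Rankin--Selberg theory gives $S\ll\|K\|_\infty\, q^{1/2+\eps}$. We give a new proof of the two improvements obtained in \cite{Nad24}. In both, $K$ is an isotypic trace function on $k$ whose Fourier--M\"obius group lies in the standard Borel subgroup. These terms are recalled in \S\ref{sec:trace}.

\begin{mainthm}\label{mt1}
If $\mf N$ is prime to $\mf p$, then for every $\delta<1/8$
$$S\ll_{\phi,F,V,\delta}\cond(K)^3\,q^{1/2-\delta}.$$
\end{mainthm}

\begin{mainthm}\label{mt2}
If $\mf N=\mf N_0$ or $\mf N=\mf N_0\mf p$, with $\mf N_0$ prime to $\mf p$, then for every $\delta<1/12$
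$$S\ll_{\mf N_0,F,V,\delta}\|\phi\|\cond(\pi_\infty)^{A}\cond(K)^3\,q^{1/2-\delta}.$$
Here $W_{\phi,\infty}$ is scaled to have norm one, and $A$ depends only on $F$.
\end{mainthm}

\begin{rmk}
We compare the statements and the proof with earlier work.
\begin{enumerate}
\item The exponent of $\cond(K)$ stated in \cite{Nad24} is $4$. In Main Theorem \ref{mt2} the form may vary with $\mf p$, so we have made the dependence on it explicit. The support of $V$ need not lie in $F_\infty^\times$.

\item The proofs in \cite{FKM15} and \cite{Nad24} follow Bykovskii \cite{Byk96} and Blomer--Harcos \cite{BH08}. They average over the spectrum of level $\mf N_0\mf p$, apply a Kuznetsov formula, and transform the Kloosterman sums by Poisson summation in both variables. At that point correlation sums indexed by matrices appear. For Dirichlet characters over $\Qq$, the proof in \cite{AHLS20} avoids the spectral average. It uses instead a delta symbol with an auxiliary set of primes, Voronoi summation and two Poisson summations.

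Our observation is that the summation over both variables of the Kuznetsov formula undoes the Fourier expansion from which that formula is derived, so both steps can be omitted. The matrices and their correlation sums then come out of the single inequality \eqref{eq:CS}. We also treat all amplifiers at once, so that the two theorems are two cases of Proposition \ref{prop:amp}.

\item Several ingredients are borrowed. The use of level $\mf p$ goes back to \cite{Byk96}, and the correlation sums and their estimation are from \cite{FKM15}. Writing a twisted sum through translates of a Kirillov vector is familiar from \cite{Ven10}. Our test function at $\mf p$ is, up to a scalar, a translate of the one in \cite{Nad24}, where matrices are also counted by the divisor bound. The amplifier for Main Theorem \ref{mt2} rests on the idea of \cite{DFI94}.

\item Inequality \eqref{eq:CS} is a pre-trace inequality, and we use it as in the sup-norm problem \cite{IS95,BHMM20}. See \cite{Ass21} for a version in which matrices are weighted by a character of a finite group, and \cite{GM24} for Poincar\'e series as a substitute for Kloosterman sums in another problem with periodic weights.
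\end{enumerate}
\end{rmk}

\section{Notations and preliminaries on automorphic forms}

\subsection{Number fields, subgroups and measures}
Let $\nu$, $\mcO$, $\mf d$ and $\Aa$ be the degree, the ring of integers, the different and the adele ring of $F$. Let $\psi=\prod_v\psi_v$ be the standard character of $F\backslash\Aa$. An element $x\in F_\infty$ has a coordinate $x_\sigma$ for each embedding $\sigma:F\to\Cc$. We put $|x|=\max_\sigma|x_\sigma|$ and $\Nm x=\prod_\sigma|x_\sigma|$. From now on implied constants may depend on $F$, $V$, $\eps$ and the part $\mf N_0$ of $\mf N$ prime to $\mf p$. Any other dependence is indicated.

We write $G=\PGL_2$, $B$ for its upper triangular subgroup, and
$$n(x)=\smat1x01,\qquad a(y)=\smat y001,\qquad w=\smat0{-1}10 .$$
The group $K_0(\mf a)\subset G(\wh\mcO)$ is defined by requiring the lower left entry to be divisible by $\mf a$. We fix a Haar measure on $G(\Aa)$ for which each $G(\mcO_v)$ has measure one. The norm $\|\cdot\|$ is that of $L^2(G(F)\backslash G(\Aa))$, $R$ is right translation, and $R(f)=\int f(g)R(g)\,dg$.

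\subsection{Whittaker and Kirillov models}\label{sec:kir}
A smooth vector $\varphi\in\pi$ has the expansion $\varphi(g)=\sum_{m\in F^\times}W_\varphi(a(m)g)$. A Whittaker function $W$ of $\pi_\infty$ is determined by the function $y\mapsto W(a(y))$. Every element of $C_c^\infty(F_\infty^\times)$ arises in this way, and the norm $\|\cdot\|_2$ of $L^2(F_\infty^\times,d^\times y)$ is $G(F_\infty)$-invariant (see \cite{JS81,Jac10,Kem15} and \cite[\S3.2]{MV10}). So for each $U\in C_c^\infty(F_\infty^\times)$ there is a smooth vector $\phi_U\in\pi$ of level $\mf N$ with
\begin{equation}\label{eq:phiU}
W_{\phi_U}(a(y)g)=U(y)\,W_{\phi,f}(g)\quad(y\in F_\infty^\times,\ g\in G(\Aa_f)),\qquad \|\phi_U\|=\|\phi\|\,\|U\|_2 .
\end{equation}
By invariance under $n(\wh\mcO)$, the value $W_{\phi,f}(a(m\varpi))$ vanishes unless $m\in(\mf p\mf d)^{-1}$.

The complexified Lie algebra of $G(F_\infty)$ is spanned by standard $\mf{sl}_2$-triples $(X_\sigma,H_\sigma,Y_\sigma)$. The Casimir element $H_\sigma^2-2H_\sigma+4X_\sigma Y_\sigma$ acts by a scalar $\omega_\sigma$, polynomially bounded in the analytic conductor $\cond(\pi_\infty)$. The action on the functions $U$ is therefore
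\begin{equation}\label{eq:lie}
X_\sigma=\pm2\pi i\,y_\sigma,\qquad H_\sigma=2y_\sigma\frac{\partial}{\partial y_\sigma},\qquad Y_\sigma=(4X_\sigma)^{-1}(\omega_\sigma-H_\sigma^2+2H_\sigma).
\end{equation}

\subsection{Hecke operators}
Let $\Aa_f^{\mf p}$ be the ring of finite adeles away from $\mf p$, and let $\mf n$ be an integral ideal prime to $\mf N\mf p$. Let $\mcH(\mf n)\subset G(\Aa_f^{\mf p})$ be the image of the integral matrices whose determinant generates $\mf n$ and whose lower left entry is divisible by $\mf N_0$. Put
$$T_{\mf n}=\meas(\mcH(\mcO))^{-1}(\Nm\mf n)^{-1/2}\,\mathbf 1_{\mcH(\mf n)} .$$
We use the standard relations
\begin{equation}\label{eq:hecke}
T_{\mf n}(g^{-1})=T_{\mf n}(g),\qquad T_{\mf l}*T_{\mf l'}=\sum_{\mf e\mid(\mf l,\mf l')}T_{\mf l\mf l'\mf e^{-2}} .
\end{equation}
On the $\mcH(\mcO)$-invariant vectors of $\pi$, the operator $R(T_{\mf n})$ is a real scalar $\lambda(\mf n)$.

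\subsection{Counting lattice points}

\begin{lemma}\label{lem:count}
Let $\mf a$ be a fractional ideal, $t\in F_\infty^\times$ and $Z\geq1$.
\begin{enumerate}
\item There are $O(1+Z^\nu/\Nm\mf a)$ elements $x\in\mf a$ with $|x|\leq Z$.
\item We have $\Nm t\,\Nm\mf a\sum_{0\neq x\in t\mf a}(1+|x|)^{-\nu-1}\ll1$.
\item A non-zero $x\in\mcO$ with $|x|\leq Z$ has $O(Z^\eps)$ divisors $c\in\mcO$ with $|c|\leq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero $x\in t\mf a$ satisfies $|x|\geq\rho:=(\Nm t\Nm\mf a)^{1/\nu}$. So the open balls of radius $\rho/2$ about the points of $t\mf a$ are disjoint. Comparing volumes for $t=1$ gives (1). On the ball about $x\neq0$ we have $|y|\leq2|x|$, so the expression in (2) is $\ll\int_{F_\infty}(1+|y|)^{-\nu-1}dy\ll 1$.

In (3), the divisor bound leaves $O(Z^\eps)$ choices for the ideal $(c)$. As $\Nm c\geq1$, we have $Z^{1-\nu}\leq|c_\sigma|\leq Z$ for all $\sigma$. By Dirichlet's unit theorem an ideal has $O((\log2Z)^\nu)$ generators of this size.
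\end{proof}

\section{Preliminaries on trace functions}\label{sec:trace}

Let $\psi_k(x)=\psi_{\mf p}(x/\varpi)$, a non-trivial character of $k$. For $K:k\to\Cc$ and $\gamma\in G(k)$ put
$$\wh K(x)=\frac1{\sqrt q}\sum_{y\in k}K(y)\psi_k(-xy),\qquad \wh K(\infty)=0,\qquad \Cor(\gamma)=\frac1{q+1}\sum_{x\in\mathrm P^1(k)}\wh K(\gamma x)\ov{\wh K(x)} .$$
After this section we use only the following property of $K$, for some $M>0$:
\begin{equation}\label{eq:H}
\|K\|_\infty\leq M,\qquad|\Cor(\gamma)|\leq M^2q^{-1/2}\quad\text{for all }\gamma\in G(k)\setminus B(k).
\end{equation}
By Cauchy--Schwarz and Parseval, the first condition gives $|\Cor(\gamma)|\leq M^2$ for every $\gamma$.

An \emph{isotypic trace function} is the trace function of a middle-extension $\ell$-adic sheaf $\mcF$ on the affine line over $k$ which is pure of weight $0$, geometrically isotypic and Fourier. The last word means that its geometric constituent is not the sheaf of an additive character. The \emph{conductor} $\cond(K)=\cond(\mcF)$ is the sum of the rank, the number of singularities and the Swan conductors of $\mcF$. One has $\|K\|_\infty\leq\cond(K)$.

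The Fourier transform $\mcG$ of $\mcF$ is a sheaf of the same kind, with trace function $-\wh K$ \cite[\S7.3]{Kat90}. It satisfies $\cond(\mcG)\ll\cond(\mcF)^2$ \cite[Prop.~8.2]{FKM15}. This is a statement over $\ov k$, for which $k$ need not be a prime field; see also \cite[\S7]{Saw23}. The \emph{Fourier--M\"obius group} consists of the $\gamma\in G(\ov k)$ for which $\gamma^*\mcG$ is geometrically isomorphic to $\mcG$. The next lemma is the usual consequence of Deligne's theorem; compare \cite[\S9]{FKM15}.

\begin{lemma}\label{lem:deligne}
If the Fourier--M\"obius group lies in $B$, then \eqref{eq:H} holds with $M\ll\cond(K)^3$.
\end{lemma}

\begin{proof}
Put $C=\cond(\mcG)$ and let $\gamma\notin B(k)$. Remove from $\mathrm P^1$ the $O(C)$ points $x$ for which $x$ or $\gamma x$ is $\infty$ or a singularity of $\mcG$. They contribute $O(C^3)$ to $(q+1)\Cor(\gamma)$. On the remaining affine curve, $\gamma^*\mcG\otimes\mcG^\vee$ is lisse and pure of weight $0$, of rank at most $C^2$ and total Swan conductor at most $2C^2$. Two isotypic sheaves of equal rank which are not isomorphic have no common constituent, so $H^2_c=0$. The Euler--Poincar\'e formula gives $\dim H^1_c\ll C^3$, and the Frobenius eigenvalues on $H^1_c$ have modulus at most $q^{1/2}$ \cite{Del80}. By the Grothendieck--Lefschetz formula, $\Cor(\gamma)\ll C^3q^{-1/2}\ll\cond(K)^6q^{-1/2}$.
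\end{proof}

\section{Strategy and choice of the test function}

We shall write $S$ in terms of integrals $\int_{G(\Aa)}f\varphi$, where $\varphi\in\pi$ and $f$ is continuous with compact support. Such an integral equals $\int_{G(F)\backslash G(\Aa)}P\varphi$, where $P(g)=\sum_{\gamma\in G(F)}f(\gamma g)$. Applying Cauchy--Schwarz and unfolding $\|P\|^2$, we get
\begin{equation}\label{eq:CS}
\Big|\int_{G(\Aa)}f(g)\varphi(g)\,dg\Big|^2\leq\|\varphi\|^2\sum_{\gamma\in G(F)}\int_{G(\Aa)}f(\gamma g)\ov{f(g)}\,dg .
\end{equation}
The sum over $\gamma$ is finite, and we call it the geometric side. In this section we choose the components of $f$ at $\mf p$ and at infinity. The theorems are deduced in \S\ref{sec:proof} from a bound for the geometric side, which is proved in \S\ref{sec:geom}.

\subsection{The place $\mf p$}
For $U\in C_c^\infty(F_\infty^\times)$ and $t\in F_\infty^\times$, let $S_t(U)$ be the sum $S$ with $V(m_\infty)$ replaced by $U(tm_\infty)$. Define a function $u$ on $G(F_{\mf p})$, supported on $G(\mcO_{\mf p})$, by
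$$u(g)=\wh K(g\cdot\infty),$$
where $g$ acts on $\mathrm P^1(k)$ by reduction. We regard $\Cor$ in the same way as a function supported on $G(\mcO_{\mf p})$. The map $g\mapsto g\cdot\infty$ sends Haar measure to the uniform measure on $\mathrm P^1(k)$, so
\begin{equation}\label{eq:uu}
\int_{G(F_{\mf p})}u(\gamma g)\ov{u(g)}\,dg=\Cor(\gamma).
\end{equation}
Put $\varphi_U=R(wa(\varpi))\phi_U$, where $wa(\varpi)\in G(F_{\mf p})$. It has the same norm as $\phi_U$.

\begin{lemma}\label{lem:value}
We have $S_t(U)=(q+1)q^{-1/2}\,\big(R(u)\varphi_U\big)(a(t))$.
\end{lemma}

\begin{proof}
Let $I\subset G(\mcO_{\mf p})$ be the stabilizer of $\infty\in\mathrm P^1(k)$. It fixes $\phi_U$, because $\mf p^2\nmid\mf N$. It is normalized by $wa(\varpi)=\smat0{-1}\varpi0$, so it also fixes $\varphi_U$. The elements of $G(\mcO_{\mf p})$ sending $\infty$ to $x\in k$ form the coset $n(x)wI$, of measure $1/(q+1)$. Since $w^2=1$ in $G$, the Fourier expansion and \eqref{eq:phiU} give
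$$(q+1)\big(R(u)\varphi_U\big)(a(t))=\sum_{x\in k}\wh K(x)\,\phi_U\big(a(t)n(x)a(\varpi)\big)=\sum_{m\in F^\times}U(tm)W_{\phi,f}(a(m\varpi))\sum_{x\in k}\wh K(x)\psi_k(m_{\mf p}x),$$
with $n(x)$ placed at $\mf p$. The inner sum is $q^{1/2}K(m_{\mf p})$.
\end{proof}

\subsection{The archimedean places}
Choose $\eta\in C_c^\infty(\Rr_{>0})$ with $\sum_{j\in\Zz}\eta(2^jx)=1$. Let $t\in F_\infty^\times$ run over the elements whose coordinates are powers of $2$, and put $V_t(y)=V(y/t)\prod_{v\mid\infty}\eta(|y_v|)$, where $|y_v|$ is the usual modulus. Then
\begin{equation}\label{eq:dyadic}
S=\sum_tS_t(V_t).
\end{equation}
A term vanishes unless every coordinate of $t$ is $\gg1$, since $V$ has compact support. It also vanishes unless $\Nm t\ll q$, since only $m\in(\mf p\mf d)^{-1}$ occur. This leaves $O(q^\eps)$ terms. Their weights $V_t$ are supported in a fixed compact subset of $F_\infty^\times$, and their derivatives of each order are bounded uniformly in $t$.

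\begin{lemma}\label{lem:smooth}
There are $A>0$ and finitely many $h_j\in C_c^{\nu+1}(G(F_\infty))$, depending only on $F$, such that
\begin{equation}\label{eq:meanzero}
\int_{F_\infty}h_j(n(x)g)\,dx=0\quad\text{for all }g,
\end{equation}
and such that for each of the weights $U=V_t$ above we have
$$\phi_U=\sum_jR(h_j)\phi_{U_j},\qquad U_j\in C_c^\infty(F_\infty^\times),\qquad\|U_j\|_2\ll\cond(\pi_\infty)^A .$$
\end{lemma}

\begin{proof}
Let $r=\nu+3$, and let $\chi\in C_c^\infty(\Rr)$ have small support and $\chi(0)=1$. For smooth $\Psi$ on $\Rr$, integration by parts gives
$$\Psi(0)=\frac{(-1)^{r+1}}{r!}\int_{\Rr}\max(x,0)^r\,(\chi\Psi)^{(r+1)}(x)\,dx .$$
Apply this in each coordinate of a chart of $G(F_\infty)$ at the identity, and express the coordinate derivatives through left-invariant ones. We obtain finitely many $b_j\in C_c^{\nu+2}(G(F_\infty))$ and elements $D_j$ of the enveloping algebra with $\Psi(1)=\sum_j\int b_j\,D_j\Psi$ for all smooth $\Psi$ on $G(F_\infty)$. By left translation, $\Psi=\sum_jR(b_j)D_j\Psi$.

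Fix one $\sigma$. By \eqref{eq:lie}, the functions $U'=X_\sigma^{-1}U$ and $U_j=D_jU'$ lie in $C_c^\infty(F_\infty^\times)$, and $\|U_j\|_2$ satisfies the stated bound. Moreover
$$\phi_U=X_\sigma\phi_{U'}=\sum_jX_\sigma R(b_j)\phi_{U_j}=\sum_jR(h_j)\phi_{U_j},\qquad h_j(g)=\frac{\partial}{\partial x_\sigma}b_j(n(-x)g)\Big|_{x=0}.$$
The integrand in \eqref{eq:meanzero} is a derivative of a compactly supported function, so its integral vanishes.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The amplified bound}

\begin{prop}\label{prop:amp}
Let $\mf p^2\nmid\mf N$, and let $K:k\to\Cc$ be any function satisfying \eqref{eq:H}. Let $\Lambda$ be a set of integral ideals prime to $\mf N\mf p$ and of norm at most $L$, where $1\leq L\leq q^{1/2}$. Put $\mcA=\sum_{\mf l\in\Lambda}\lambda(\mf l)^2$. Then
$$\mcA\,|S|^2\ll M^2\|\phi\|^2\cond(\pi_\infty)^{2A}\,q^{1+\eps}\big(1+|\Lambda|\,L\,q^{-1/2}\big).$$
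\end{prop}

\begin{proof}
By \eqref{eq:dyadic} it is enough to bound one sum $S_t(U)$ with $U=V_t$. Define on $G(F_\infty)\times G(F_{\mf p})\times G(\Aa_f^{\mf p})$ the functions
$$f_j=h_j(a(t)^{-1}\,\cdot\,)\otimes u\otimes\sum_{\mf l\in\Lambda}\lambda(\mf l)T_{\mf l}.$$
Operators at different places commute, so Lemmas \ref{lem:value} and \ref{lem:smooth} give
\begin{equation}\label{eq:period}
\mcA\,S_t(U)=\frac{q+1}{\sqrt q}\sum_j\int_{G(\Aa)}f_j\,\varphi_{U_j},\qquad\|\varphi_{U_j}\|\ll\|\phi\|\cond(\pi_\infty)^A .
\end{equation}

Fix $j$ and apply \eqref{eq:CS} to $f_j$. Each integral on the geometric side is a product of three factors. The factor at $\mf p$ is \eqref{eq:uu}, and the factor at the other finite places is computed by \eqref{eq:hecke}. The archimedean factor is $\kappa(a(t)^{-1}\gamma a(t))$, where $\kappa(g')=\int h_j(g'g)\ov{h_j(g)}\,dg$. So the geometric side is $\meas(\mcH(\mcO))^{-1}$ times
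\begin{equation}\label{eq:geom}
\sum_{\mf l,\mf l'\in\Lambda}\lambda(\mf l)\lambda(\mf l')\sum_{\mf e\mid(\mf l,\mf l')}\frac{\Sigma(\mf l\mf l'\mf e^{-2})}{\Nm(\mf l\mf l'\mf e^{-2})^{1/2}},
\qquad\text{where}\quad
\Sigma(\mf n)=\sum_{\gamma\in\Gamma(\mf n)}\kappa(a(t)^{-1}\gamma a(t))\,\Cor(\gamma)
\end{equation}
and $\Gamma(\mf n)=G(F)\cap\big(G(\mcO_{\mf p})\times\mcH(\mf n)\big)$. Propositions \ref{prop:diag} and \ref{prop:nondiag} below show that
\begin{equation}\label{eq:Sigma}
\Sigma(\mf n)\ll M^2q^\eps\big(1+q^{-1/2}\Nm\mf n\big)\qquad\text{for }\Nm\mf n\leq q.
\end{equation}

Insert this in \eqref{eq:geom} and omit the factor $M^2q^\eps$. By Cauchy--Schwarz and the divisor bound, the first term of \eqref{eq:Sigma} contributes at most
$$\sum_{\mf e}\Big(\sum_{\mf m:\ \mf e\mf m\in\Lambda}\frac{|\lambda(\mf e\mf m)|}{(\Nm\mf m)^{1/2}}\Big)^2\leq\Big(\sum_{\Nm\mf m\leq L}\frac1{\Nm\mf m}\Big)\sum_{\mf l\in\Lambda}\sum_{\mf e\mid\mf l}\lambda(\mf l)^2\ll q^\eps\mcA .$$
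The second contributes
$$\ll q^{\eps-1/2}L\Big(\sum_{\mf l\in\Lambda}|\lambda(\mf l)|\Big)^2\leq q^{\eps-1/2}L\,|\Lambda|\,\mcA .$$
Hence the geometric side is $\ll M^2q^\eps\mcA\,(1+|\Lambda|Lq^{-1/2})$. We conclude by \eqref{eq:period} and division by $\mcA$, the case $\mcA=0$ being trivial.
\end{proof}

By Lemma \ref{lem:deligne}, the proposition applies in both theorems with $M\ll\cond(K)^3$.

\subsection{Proof of Main Theorem \ref{mt1}}
Take $L=q^{1/4}$, and let $\Lambda$ consist of all ideals prime to $\mf N$ of norm at most $L$. Then $|\Lambda|L\ll q^{1/2}$. The Rankin--Selberg theorem, which comes from the simple pole of $L(s,\pi\times\pi)$ at $s=1$ \cite{JS81}, states that $\mcA/L$ tends to a positive limit as $L\to\infty$. Since also $\mcA\geq1$, we have $\mcA\gg_\pi q^{1/4}$. Proposition \ref{prop:amp} gives $|S|^2\ll_\phi M^2q^{3/4+\eps}$. \qed

\subsection{Proof of Main Theorem \ref{mt2}}
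Take $L=q^{1/3}$. Let $\Lambda$ consist of $\mcO$ and the ideals $\mf l$ and $\mf l^2$, where $\mf l\nmid\mf N_0$ is a prime of norm at most $q^{1/6}$. Again $|\Lambda|L\ll q^{1/2}$. By \eqref{eq:hecke} we have $\lambda(\mf l^2)=\lambda(\mf l)^2-1$, so $\lambda(\mf l)^2+\lambda(\mf l^2)^2\geq3/4$. The prime ideal theorem gives $\mcA\gg q^{1/6}/\log q$, uniformly in $\pi$. Proposition \ref{prop:amp} gives $|S|^2\ll M^2\|\phi\|^2\cond(\pi_\infty)^{2A}q^{5/6+\eps}$. \qed

\section{The geometric side}\label{sec:geom}

It remains to prove \eqref{eq:Sigma}. Let $\mf n$ be prime to $\mf N\mf p$ with $\Nm\mf n\leq q$. Take $\smat abcd\in\GL_2(F)$, with determinant $\Delta$. Its class $\gamma$ lies in $\Gamma(\mf n)$ exactly when there is a fractional ideal $\mf c$ with
\begin{equation}\label{eq:finite}
a,b,d\in\mf c,\qquad c\in\mf c\mf N_0,\qquad(\Delta)=\mf c^2\mf n .
\end{equation}
The function $\kappa$ is one of finitely many fixed elements of $C_c^{\nu+1}(G(F_\infty))$. Since $a(t)^{-1}\gamma a(t)=\smat a{b/t}{ct}d$ and the coordinates of $t$ are $\gg1$, the term $\gamma$ of $\Sigma(\mf n)$ vanishes unless
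\begin{equation}\label{eq:arch}
|a_\sigma|,\ |c_\sigma|,\ |d_\sigma|\ll|\Delta_\sigma|^{1/2}\quad\text{for all }\sigma .
\end{equation}
Following \cite{Nad24}, we call the terms with $c=0$ diagonal and the others non-diagonal.

\subsection{The diagonal contribution}
This is an estimate of P\'olya--Vinogradov type, and it uses only $\|K\|_\infty\leq M$.

\begin{prop}\label{prop:diag}
The terms with $c=0$ contribute $O(M^2q^\eps)$ to $\Sigma(\mf n)$.
\end{prop}

\begin{proof}
Write $\gamma=\smat\alpha\beta01$ and $\mf b=\mf c^{-1}$. Condition \eqref{eq:finite} says that $\mf b$ is an integral divisor of $\mf n$, that $(\alpha)=\mf n\mf b^{-2}$, and that $\beta\in\mf b^{-1}$. By \eqref{eq:arch} we have $|\alpha_\sigma|\asymp1$ for all $\sigma$. Two values of $\alpha$ with the same $\mf b$ thus differ by a unit of bounded size, so there are $O(q^\eps)$ values of $\alpha$ in all. Fix one of them.

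The function $\Phi(x)=\kappa(n(x)a(\alpha))$ on $F_\infty$ has bounded support and bounded derivatives up to order $\nu+1$. Its integral vanishes by \eqref{eq:meanzero}. So its Fourier transform satisfies $\wh\Phi(\xi)\ll(1+|\xi|)^{-\nu-1}$ and $\wh\Phi(0)=0$. By Parseval's formula on $k$, the sum over $\beta$ is
$$\sum_{\beta\in\mf b^{-1}}\Phi(\beta/t)\,\Cor\smat\alpha\beta01=\frac1{q+1}\sum_{y\in k}K(y)\ov{K(\alpha y)}\sum_{\beta\in\mf b^{-1}}\Phi(\beta/t)\psi_k(-\beta y).$$
As $y$ varies, $\beta\mapsto\psi_k(-\beta y)$ runs once through the characters of $\mf b^{-1}/\mf p\mf b^{-1}$. Poisson summation therefore turns the $q$ inner sums into sums over the $q$ cosets of $\mf b\mf d^{-1}$ in $\mf b(\mf p\mf d)^{-1}$. The whole expression is
$$\ll M^2\,\frac{\Nm t\,\Nm\mf b}{q}\sum_{0\neq\xi\in\mf b(\mf p\mf d)^{-1}}|\wh\Phi(t\xi)|\ll M^2,$$
by Lemma \ref{lem:count}(2).
\end{proof}

\subsection{The non-diagonal contribution}

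\begin{prop}\label{prop:nondiag}
The terms with $c\neq0$ contribute $O(M^2q^{\eps-1/2}\Nm\mf n)$ to $\Sigma(\mf n)$.
\end{prop}

\begin{proof}
Put $Z=(\Nm\mf n)^{1/(2\nu)}$. By \eqref{eq:finite}, the product of the numbers $Z|\Delta_\sigma|^{-1/2}$ is $\Nm(\mf c^{-1})$. So Minkowski's theorem provides a non-zero $z\in\mf c^{-1}$ with $|z_\sigma|\ll Z|\Delta_\sigma|^{-1/2}$ for all $\sigma$. After multiplying the matrix by $z$, we may assume by \eqref{eq:arch} that
$$a,b,c,d\in\mcO,\qquad|a|,|c|,|d|\ll Z,\qquad0\neq\Delta\in\mf n,\qquad|\Delta|\ll Z^2 .$$

We first bound one term. We have $0<\Nm c\ll q^{1/2}$, so $c\notin\mf p$ once $q$ is large. The matrix is then primitive at $\mf p$ and its class lies in $G(\mcO_{\mf p})$, so it belongs to $\GL_2(\mcO_{\mf p})$. Its reduction is not upper triangular, and \eqref{eq:H} gives $\Cor(\gamma)\ll M^2q^{-1/2}$. For bounded $q$ the same estimate follows from $|\Cor(\gamma)|\leq M^2$.

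We now count the terms with Lemma \ref{lem:count}. The matrix is determined by $(\Delta,a,d,c)$. There are $O(1)$ choices for $\Delta$, and $O((\Nm\mf n)^{1/2})$ choices for each of $a$, $d$ and $c$. If $ad\neq\Delta$, then $c$ divides $ad-\Delta$, so it has only $O(q^\eps)$ values once $\Delta$, $a$ and $d$ are chosen. If $ad=\Delta$, then $a$ divides $\Delta$, so the pair $(a,d)$ has only $O(q^\eps)$ values. In all there are $O(q^\eps\Nm\mf n)$ terms.
\end{proof}

This proves \eqref{eq:Sigma} and completes the proof of both theorems.

\begin{rmk}
It is noted in \cite{Nad24} that the results also hold for the quadratic character, whose Fourier--M\"obius group is the normalizer of the diagonal torus. Our proof covers this case, because \eqref{eq:H} is not needed for antidiagonal $\gamma$. Indeed, for large $q$, a matrix in the last proof with $a,d\in\mf p$ has $a=d=0$. Then $c$ divides $\Delta$, so these matrices contribute $O(M^2q^\eps)$, which \eqref{eq:Sigma} allows.
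\end{rmk}

\end{document}
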